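\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Grid graphs with the most spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Procaccia and Tucker-Foltz that the $k\times k$ square has the most spanning trees among the subgraphs of the square lattice with $k^2$ vertices. For an arbitrary number of vertices we determine the maximum within a factor of $\sqrt2$, and we show that every subgraph with the most spanning trees also has the most edges.
\end{abstract}

\section{Introduction and preliminaries}

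Spanning trees of subgraphs of the square lattice appear in enumeration~\cite{Kreweras}, statistical mechanics~\cite{Duplantier_David} and probability~\cite{Lyons_Peres}. More recently their number has been used to measure how compact an electoral district is, since widely used sampling algorithms favor districts with many spanning trees~\cite{DeFord_Duchin_Solomon}. This raises an isoperimetric question: which shape of a given size has the most spanning trees? Procaccia and Tucker-Foltz~\cite{Procaccia_Tucker-Foltz} conjectured that for $k^2$ vertices the answer is the $k\times k$ square. Tapp~\cite{Tapp} bounded the number of spanning trees from above and below in terms of area and boundary, by adding one vertex at a time and applying Rayleigh's principle. His bounds are too far apart to single out the best shape. Zhang~\cite{Zhang} showed that the square is best among rectangles. To our knowledge the general case has remained open.

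In this paper we prove the conjecture as a special case of a result for every number of vertices, Theorem~\ref{theorem_main}. The method comes from Ehrenborg and van Willigenburg~\cite{Ehrenborg_van_Willigenburg}. They count the spanning trees of a bipartite Ferrers graph by growing its diagram one box at a time. Each box multiplies the count by a factor that is read off from an electrical current, and this current stays inside the rectangle spanned by the box. We take the boxes of the diagram to be the vertices of the graph, rather than its edges. The current now leaves the rectangle, but this can only lower the factor, so the product formula survives as an inequality.

First, we prove this inequality. Second, we show that each of its factors exceeds the growth constant of the lattice, and use this to compare rectangles. Third, we estimate the gain from filling a gap in a row. Lastly, we combine these results to compare an arbitrary shape with its bounding rectangle, and then with the square. We enlarge the shape rather than compress it, since compression can lose spanning trees. For instance, the $3\times3$ square without two opposite corners has $16$ spanning trees, and only $15$ remain when its rows are pushed to the left.

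We view $\Z^2$ as a graph in which points at distance one are adjacent. The point $(i,j)$ lies in row $i$ and column $j$.

\begin{definition}
A \emph{grid graph} is a finite, nonempty, connected subgraph of $\Z^2$. A \emph{polyomino} is an induced grid graph, and we identify it with its vertex set. The \emph{semiperimeter} of a grid graph $G$ with $|G|$ vertices and $e(G)$ edges is $s(G)=2|G|-e(G)$.
\end{definition}

For a polyomino $A$ the number $s(A)$ counts the maximal horizontal runs and the maximal vertical runs of $A$. Suppose that the smallest rectangle containing $A$, its \emph{bounding rectangle}, has $n$ rows and $m$ columns. Since $A$ meets all of these rows and columns, and $nm\geq|A|$, we have
\begin{equation}
 s(A)\;\geq\; n+m\;\geq\;\left\lceil 2\sqrt{|A|}\,\right\rceil .
\label{equation_semiperimeter}
\end{equation}
The first inequality is an equality exactly when every row and every column of $A$ is an interval. We then call $A$ \emph{convex}. Harary and Harborth~\cite{Harary_Harborth} showed that the resulting bound $2N-\lceil2\sqrt N\,\rceil$ on the number of edges of a grid graph with $N$ vertices is attained.

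Let $\tau(G)$ be the number of spanning trees of a graph $G$, and let $\tau(n,m)$ be this number for the rectangle with $n$ rows and $m$ columns. For $p\geq2$ let $Q_p$ be the $\lfloor p/2\rfloor\times\lceil p/2\rceil$ rectangle. It has semiperimeter $p$ and $\lfloor p^2/4\rfloor$ vertices.

Write $\mean{h}$ for the average of a function $h(\theta)$ over $-\pi\leq\theta\leq\pi$. Define $\gamma(\theta)\geq0$ by $\cosh\gamma(\theta)=2-\cos\theta$, and set $\beta=e^{\mean{\gamma}}$. This is the growth constant for spanning trees of the square lattice. It equals $e^{4C/\pi}=3.2099\ldots$, where $C$ is Catalan's constant; see~\cite{Duplantier_David,Tapp}. To compare grid graphs of different sizes we put
\[
 \nu(G)=\frac{\tau(G)}{\beta^{|G|}}
 \qquad\text{and}\qquad
 \nu(n,m)=\frac{\tau(n,m)}{\beta^{nm}} .
\]
Figure~\ref{figure_filling} shows the two operations that we use to increase $\nu$.

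\begin{figure}
\begin{center}
\setlength{\unitlength}{0.9mm}
\begin{picture}(60,26)(-10,-3)
 \multiput(0,0)(10,0){5}{\circle*{2}}
 \put(0,10){\circle*{2}}
 \multiput(30,10)(10,0){2}{\circle*{2}}
 \multiput(0,20)(10,0){2}{\circle*{2}}
 \multiput(10,10)(10,0){2}{\circle{2}}
 \put(0,0){\line(1,0){40}}
 \put(30,10){\line(1,0){10}}
 \put(0,20){\line(1,0){10}}
 \put(0,0){\line(0,1){20}}
 \multiput(30,0)(10,0){2}{\line(0,1){10}}
\end{picture}
\begin{picture}(60,26)(-10,-3)
 \multiput(0,0)(10,0){5}{\circle*{2}}
 \multiput(0,10)(10,0){5}{\circle*{2}}
 \multiput(0,20)(10,0){2}{\circle*{2}}
 \multiput(20,20)(10,0){3}{\circle{2}}
 \multiput(0,0)(0,10){2}{\line(1,0){40}}
 \put(0,20){\line(1,0){10}}
 \multiput(0,0)(10,0){2}{\line(0,1){20}}
 \multiput(20,0)(10,0){3}{\line(0,1){10}}
\end{picture}
\end{center}
\caption{A polyomino with a gap, and the convex polyomino obtained by filling it. The open circles mark the gap on the left and the missing corner on the right.}
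\label{figure_filling}
\end{figure}

\section{The spanning trees of a Ferrers diagram}

We regard a partition $\lambda=(\lambda_1,\ldots,\lambda_n)$ as the polyomino consisting of the points $(i,j)$ with $1\leq i\leq n$ and $1\leq j\leq\lambda_i$. For $i,j\geq2$ define the weight
\[
 w(i,j)=\frac{\tau(i,j)\cdot\tau(i-1,j-1)}{\tau(i-1,j)\cdot\tau(i,j-1)} .
\]
Since $\tau(i,1)=1$, the weights in a row telescope:
\begin{equation}
 \frac{\tau(i,m)}{\tau(i-1,m)}=\prod_{j=2}^{m}w(i,j).
\label{equation_telescope}
\end{equation}

\begin{theorem}
For every partition $\lambda$ we have
\[
 \tau(\lambda)\leq\prod_{\substack{(i,j)\in\lambda\\ i,j\geq2}}w(i,j),
\]
and equality holds when $\lambda$ is a rectangle.
\label{theorem_Ferrers}
\end{theorem}

The proof rests on two classical facts about a network of unit resistors; see~\cite[Chapters~2 and~4]{Lyons_Peres}. Kirchhoff's formula says that adding an edge between two vertices of a connected multigraph multiplies $\tau$ by $1+r$, where $r$ is the effective resistance between these vertices before the edge is added. Rayleigh's principle says that effective resistances do not increase when vertices are identified, or when vertices and edges are added. Loops affect neither $\tau$ nor resistances, and we discard them freely.

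\begin{proposition}
Let $H$ be a connected multigraph. Let $H+F$ be a connected multigraph obtained from $H$ by adding a set $X$ of vertices and a set $F$ of edges. Let $H'$ be a connected multigraph obtained from $H$ by identifying vertices and by adding vertices and edges other than those of $X$ and $F$. Then
\[
 \frac{\tau(H'+F)}{\tau(H')}\leq\frac{\tau(H+F)}{\tau(H)} .
\]
\label{proposition_ratio}
\end{proposition}
\begin{proof}
Add the edges of $F$ to $H$ one at a time, in such an order that each edge has an endpoint that is already present. Use the same order for $H'$. An edge that brings in a vertex of $X$ is pendant, and changes neither count. Any other edge multiplies each count by one plus an effective resistance. By Rayleigh's principle the resistance in the graph grown from $H'$ is at most that in the graph grown from $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_Ferrers}]
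The first row of $\lambda$ has one spanning tree. For $i\geq2$ let $H'$ consist of the first $i-1$ rows of $\lambda$, let $H$ be the $(i-1)\times\lambda_i$ rectangle formed by the first $\lambda_i$ columns of $H'$, and let $F$ be the set of edges that come with row $i$. By Proposition~\ref{proposition_ratio}, adding row $i$ to $H'$ multiplies $\tau$ by at most $\tau(i,\lambda_i)/\tau(i-1,\lambda_i)$. Now use~(\ref{equation_telescope}). When $\lambda$ is a rectangle we have $H=H'$ at every step.
\end{proof}

We also record the following well-known consequence.

\begin{corollary}
Let $G$ be a grid graph and let $e$ be an edge of $\Z^2$ that is not in $G$ and joins two vertices of $G$. Then $\tau(G+e)\geq2\cdot\tau(G)$.
\label{corollary_double}
\end{corollary}
\begin{proof}
For large $L$ the graph $G+e$ embeds in the torus $T=(\Z/L\Z)^2$. The torus is edge-transitive, it has $2L^2$ edges, and each of its spanning trees has $L^2-1$ edges. Hence $\tau(T)/\tau(T-e)=2L^2/(L^2+1)$. Apply Proposition~\ref{proposition_ratio} with $H=G$ and $H'=T-e$, and let $L$ tend to infinity.
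\end{proof}

\section{The spanning trees of a rectangle}

In order to use Theorem~\ref{theorem_Ferrers} we need to know the size of the weights.

\begin{theorem}
For all $i,j\geq2$ we have $w(i,j)>\beta$.
\label{theorem_weights}
\end{theorem}

Recall the standard identities
\begin{equation}
 \mean{\log(2\cosh x-2\cos\theta)}=x
 \qquad\text{and}\qquad
 \prod_{k=1}^{m-1}\left(2\cosh x-2\cos\frac{k\pi}{m}\right)=\frac{\sinh mx}{\sinh x},
\label{equation_identities}
\end{equation}
valid for $x\geq0$ and $x>0$, respectively. The classical product formula for rectangles (see~\cite{Kreweras}), followed by the second identity, gives
\[
 \tau(n,m)
 =\prod_{h=1}^{n-1}\prod_{k=1}^{m-1}\left(4-2\cos\frac{h\pi}{n}-2\cos\frac{k\pi}{m}\right)
 =\prod_{k=1}^{m-1}\frac{\sinh\left(n\gamma(k\pi/m)\right)}{\sinh\gamma(k\pi/m)} .
\]
For $n\geq2$ and $x>0$ define
\[
 q_n(x)=\log\frac{1-e^{-2nx}}{1-e^{-2(n-1)x}}
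 =\log\left(1+\frac{1}{e^{2x}+e^{4x}+\cdots+e^{2(n-1)x}}\right).
\]
The second expression shows that $q_n(x)$ is positive and is decreasing in both $x$ and $n$. Observe that $\log(\sinh nx/\sinh(n-1)x)=x+q_n(x)$.

\begin{proposition}
For $n\geq2$ and $m\geq1$ we have
\[
 \log\frac{\tau(n,m)}{\tau(n-1,m)}
 =\mean{\log\frac{\sinh m\gamma}{\sinh\gamma}}
 +\sum_{k=1}^{m-1}q_n\left(\gamma(k\pi/m)\right).
\]
\label{proposition_row}
\end{proposition}
\begin{proof}
By the product formula the left-hand side is the sum of $\gamma(k\pi/m)+q_n(\gamma(k\pi/m))$ over $1\leq k\leq m-1$. The expression $2\cosh\gamma(\phi)-2\cos\theta=4-2\cos\phi-2\cos\theta$ is symmetric in $\phi$ and $\theta$. Thus the two identities in~(\ref{equation_identities}) yield
\[
 \sum_{k=1}^{m-1}\gamma(k\pi/m)
 =\sum_{k=1}^{m-1}\mean{\log\left(2\cosh\gamma(\theta)-2\cos\frac{k\pi}{m}\right)}
 =\mean{\log\frac{\sinh m\gamma}{\sinh\gamma}}. \qedhere
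\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_weights}]
Apply Proposition~\ref{proposition_row} with $n=i$, once for $m=j$ and once for $m=j-1$. Subtracting gives
\[
 \log w(i,j)=\mean{\gamma}+\mean{q_j(\gamma)}
 +\sum_{k=1}^{j-1}q_i\left(\gamma\left(\frac{k\pi}{j}\right)\right)
 -\sum_{k=1}^{j-2}q_i\left(\gamma\left(\frac{k\pi}{j-1}\right)\right).
\]
Since $\gamma$ increases on $[0,\pi]$ and $q_i$ decreases, each term of the second sum is at most the term of the first sum with the same index. As $q_i$ and $q_j$ are positive, we conclude that $\log w(i,j)>\mean{\gamma}$.
\end{proof}

We can now compare rectangles with each other. The constant $\sqrt2$ below is chosen only because it also fits Theorem~\ref{theorem_gap}.

\begin{proposition}
For all $n,m\geq1$ and $p\geq2$ we have
\[
 \nu(n,m)\leq\nu(Q_{n+m})
 \qquad\text{and}\qquad
 \nu(Q_{p+1})<\frac{\sqrt2}{\beta}\cdot\nu(Q_p).
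\]
\label{proposition_rectangles}
\end{proposition}
\begin{proof}
Let $d(n,m)=\nu(n+1,m)/\nu(n,m)$. By Proposition~\ref{proposition_row} this ratio decreases in $n$. It increases in $m$, since $d(n,m+1)/d(n,m)=w(n+1,m+1)/\beta>1$. Hence for $n\leq m$ we have
\[
 \frac{\nu(n+1,m)}{\nu(n,m)}=d(n,m)\geq d(m,m)\geq d(m,n)=\frac{\nu(n,m+1)}{\nu(n,m)} .
\]
So moving one unit from the longer side of a rectangle to the shorter side does not decrease $\nu$. This proves the first inequality.

The ratio $\nu(Q_{p+1})/\nu(Q_p)$ is either $d(m-1,m-1)$ or $d(m-1,m)$ for some $m\geq2$. The latter is the larger, so it remains to show that $d(m-1,m)<\sqrt2/\beta$, that is,
\[
 \frac{\tau(m,m)}{\tau(m-1,m)}<\sqrt2\cdot\beta^{m-1}.
\]
For $m=2,3,4$ the left-hand side is $4$, $192/15=12.8$ and $100352/2415<42$, whereas the right-hand side exceeds $4.5$, $14$ and $46$.

Now let $m\geq5$. We bound the two terms in Proposition~\ref{proposition_row}. Since $(2\sinh\gamma)^2=(2-2\cos\theta)(6-2\cos\theta)$, the first identity in~(\ref{equation_identities}) gives $\mean{\log(2\sinh\gamma)}=\log(1+\sqrt2)$. Together with $2\sinh m\gamma\leq e^{m\gamma}$ this implies
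\[
 \mean{\log\frac{\sinh m\gamma}{\sinh\gamma}}\leq m\log\beta-\log(1+\sqrt2).
\]
The derivative $\gamma'(\theta)=\sqrt{(1+\cos\theta)/(3-\cos\theta)}$ decreases on $(0,\pi)$, and $\gamma(\pi)=2\log(1+\sqrt2)>7/4$. By concavity $\gamma(k\pi/m)\geq7k/(4m)$. Furthermore,
\[
 q_m(x)=\int_{m-1}^{m}\frac{2x}{e^{2tx}-1}\,dt\leq\frac{2x}{e^{2(m-1)x}-1}.
\]
Using $m\geq5$, $e^{2.8}>16$ and $16^k-1\geq15^k$, we obtain
\[
 \sum_{k=1}^{m-1}q_m\left(\gamma(k\pi/m)\right)
 \leq\sum_{k\geq1}q_m\left(\frac{7k}{4m}\right)
 \leq\frac{7}{10}\sum_{k\geq1}\frac{k}{e^{2.8k}-1}
 \leq\frac{7}{10}\sum_{k\geq1}\frac{k}{15^k}=\frac{3}{56}.
\]
Therefore $d(m-1,m)\leq(\sqrt2-1)\cdot e^{3/56}<0.44<\sqrt2/\beta$.
\end{proof}

We end this section with a lower bound for a rectangle with an incomplete last row. The estimate for a single vertex on which it rests appears in Tapp's work~\cite{Tapp}; we include a short proof.

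\begin{proposition}
For $n\geq1$ and $1\leq\ell\leq m$, the partition $(m^n,\ell)$ with $n$ parts equal to $m$ and one further part $\ell$ satisfies $\nu((m^n,\ell))\geq\nu(n,m)/\beta$.
\label{proposition_partial_row}
\end{proposition}
\begin{proof}
The first vertex of the last row is pendant when it is added. It therefore suffices to prove that the ratio $t(m,j)=\tau((m^n,j))/\tau((m^n,j-1))$ is at least $\beta$ for $2\leq j\leq m$.

Let $M>m$. When $j\leq h\leq j+M-m$, the diagram $(m^n,j-1)$ shifted by $h-j$ columns lies inside $(M^n,h-1)$, and so $t(M,h)\leq t(m,j)$ by Proposition~\ref{proposition_ratio}. For every $2\leq h\leq M$ the new vertex completes a $4$-cycle, and the same proposition, with $H$ the other three vertices of this cycle, gives $t(M,h)\leq4$. By~(\ref{equation_telescope}) and Theorem~\ref{theorem_weights},
\[
 \beta^{M-1}\leq\frac{\tau(n+1,M)}{\tau(n,M)}=\prod_{h=2}^{M}t(M,h)\leq4^{m-2}\cdot t(m,j)^{M-m+1}.
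\]
Take $M$th roots and let $M$ tend to infinity.
\end{proof}

\section{The gain from filling a gap}

We next consider polyominoes that are not convex.

\begin{definition}
Let $A$ be a polyomino and $\ell\geq1$. The set $X=\{(0,1),\ldots,(0,\ell)\}$ is a \emph{gap} of $A$ if it is disjoint from $A$, and $A$ contains the two points $(0,0)$ and $(0,\ell+1)$ and the $\ell$ points $(-1,1),\ldots,(-1,\ell)$. We use the same term for the images of this configuration under the symmetries of $\Z^2$.
\end{definition}

Nothing is assumed about the rest of $A$. It may overhang the gap or enclose it.

\begin{theorem}
If $X$ is a gap of a polyomino $A$, then $s(A\cup X)<s(A)$ and
\[
 \nu(A\cup X)\geq2^{(s(A)-s(A\cup X))/2}\cdot\nu(A).
\]
\label{theorem_gap}
\end{theorem}

We reduce this to a statement about Toeplitz determinants. For a continuous even function $h$ on $[-\pi,\pi]$ let $\hat h(j)=\mean{h(\theta)\cos j\theta}$ be its Fourier coefficients, and let $T_\ell(h)$ be the $\ell\times\ell$ matrix with entries $\hat h(a-b)$. This matrix is positive definite when $h$ is nonnegative and not identically zero. We will use the standard fact that a positive definite matrix with nonpositive off-diagonal entries has an inverse with nonnegative entries. Put
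\[
 D=2-2\cos\theta,\qquad f=1-e^{-\gamma},\qquad g=e^{\gamma}-1,\qquad
 r_\ell=\frac{\det T_\ell(g)}{\det T_\ell(f)} .
\]
From $D=e^{\gamma}+e^{-\gamma}-2$ we get $g=f+D$ and $D=fg$.

\begin{proposition}
We have $\hat f(j)\leq0$ for all $j\neq0$. Moreover, let $X=\{(0,1),\ldots,(0,\ell)\}$ be a gap of $A$, and let $F$ consist of the $\ell$ edges from $X$ to row $-1$ and the $\ell+1$ horizontal edges that meet $X$. Then $\tau(A+F)\geq r_\ell\cdot\tau(A)$. When $\ell=1$ we also have $\tau(A+F)\geq(2+\pi)\cdot\tau(A)$.
\label{proposition_cylinder}
\end{proposition}
\begin{proof}
Let $Y$ be the cylinder with rows $0,-1,\ldots,-L$ and columns $\Z/L\Z$, with all nearest-neighbor edges except those inside row $0$. Let $K$ be the principal submatrix of the Laplacian of $Y$ indexed by the negative rows, and let $P$ be the Schur complement of $K$ in the Laplacian. Thus $P$ is indexed by row $0$, and it equals the identity minus the block of $K^{-1}$ belonging to row $-1$. In particular its off-diagonal entries are nonpositive.

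The matrix $P$ is circulant. At the frequency $\theta=2\pi k/L$ the Laplacian of a single negative row has eigenvalue $D(\theta)$. Eliminating the rows $-L,\ldots,-1$ in turn, we find that the eigenvalue of $P$ at this frequency is $\varphi_L(\theta)$, where
\[
 \varphi_0=0\qquad\text{and}\qquad\varphi_{h+1}=\frac{D+\varphi_h}{1+D+\varphi_h}.
\]
These continuous functions increase to the nonnegative solution of $x(x+D)=D$, which is $f$. The convergence is uniform by Dini's theorem. Hence for fixed $a$ and $b$ the entry $P_{ab}$ tends to $\hat f(a-b)$ as $L$ tends to infinity. This proves the first claim.

Let $H'$ be obtained from $Y$ by deleting $X$ and identifying the other vertices of row $0$ to a single vertex $o$. For large $L$ we can also obtain $H'$ from $A$, by identifying all points of $A$ in the rows $i\geq0$ and then adding vertices and edges. The $\ell$ vertical edges of $F$ are pendant when added to $H'$, so they do not change $\tau(H')$. The horizontal edges of $F$ add $T_\ell(D)$ to the block of the Laplacian indexed by $X$. Writing $P_X$ for the corresponding block of $P$, the matrix-tree theorem with root $o$ gives
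\[
 \tau(H')=\det K\cdot\det P_X
 \qquad\text{and}\qquad
 \tau(H'+F)=\det K\cdot\det\left(P_X+T_\ell(D)\right).
\]
The quotient tends to $r_\ell$, and the second claim follows from Proposition~\ref{proposition_ratio}.

For the last claim we compute some coefficients. For $0\leq\theta\leq\pi$ we have $\sinh\gamma=2\sin(\theta/2)\sqrt{2-\cos^2(\theta/2)}$. The substitution $z=\cos(\theta/2)$ gives
\[
 \mean{\sinh\gamma}=\frac4\pi\int_0^1\sqrt{2-z^2}\,dz=1+\frac2\pi,
 \qquad
 \mean{\sinh\gamma\cdot\cos\theta}=\frac4\pi\int_0^1(2z^2-1)\sqrt{2-z^2}\,dz=-\frac2\pi .
\]
As $f=\sinh\gamma-1+\cos\theta$, we obtain
\begin{equation}
 \hat f(0)=\frac2\pi,\qquad\hat f(1)=\frac12-\frac2\pi,\qquad
 \hat g(0)=2+\frac2\pi,\qquad\hat g(1)=-\frac12-\frac2\pi .
\label{equation_coefficients}
\end{equation}
Now let $\ell=1$ and repeat the argument with one horizontal edge left out of $F$. The other two edges multiply $\tau(A)$ by at least $(\hat f(0)+1)/\hat f(0)=1+\pi/2$. By Corollary~\ref{corollary_double} the remaining edge at least doubles the count.
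\end{proof}

\begin{proposition}
For all $\ell\geq1$ we have $r_{\ell+1}\geq\beta\cdot r_\ell$.
\label{proposition_Toeplitz}
\end{proposition}
\begin{proof}
For $0\leq t\leq1$ let $f_t=f+tD=f\cdot(1+tg)$, so that $f_0=f$ and $f_1=g$. By Proposition~\ref{proposition_cylinder} we have $\hat f_t(j)\leq0$ for $j\neq0$. Let $T=T_{\ell+1}(f_t)$, with rows and columns indexed by $0,\ldots,\ell$, and put
\[
 c(t)=\frac{\det T_{\ell+1}(f_t)}{\det T_\ell(f_t)}=\frac{1}{(T^{-1})_{00}} .
\]
We have to show that $c(1)/c(0)\geq\beta$.

Define $u_a=c(t)\cdot(T^{-1})_{a0}$ for $0\leq a\leq\ell$. Then $u_0=1$ and $u_a\geq0$. For an integer $x\geq0$ let
\[
 I(x)=\sum_{b=0}^{\ell}\hat f_t(x-b)\cdot u_b .
\]
In electrical terms, $u$ is a potential on the network on $\Z$ with conductances $-\hat f_t(a-b)$, and $I(x)$ is the current entering the network at $x$. By the definition of $u$ we have $I(0)=c(t)$ and $I(1)=\cdots=I(\ell)=0$. For $x>\ell$ every term of the sum is nonpositive, so $I(x)\leq0$.

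Let $U(\theta)=\sum_{a,b}u_au_b\cos((a-b)\theta)$ and $\rho=Uf_t/c(t)$. For $j\geq0$ we have
\[
 \hat\rho(j)=\frac{1}{c(t)}\sum_{a,b}u_au_b\,\hat f_t(a+j-b)=\frac{1}{c(t)}\sum_{a=0}^{\ell}u_a\,I(a+j).
\]
Hence $\hat\rho(0)=1$ and $\hat\rho(j)\leq0$ for $j\neq0$. The derivative of $T^{-1}$ with respect to $t$ is $-T^{-1}\,T_{\ell+1}(D)\,T^{-1}$, so $c'(t)=\sum_{a,b}u_au_b\hat D(a-b)=\mean{UD}$. Using $D=fg$ this becomes
\[
 \frac{c'(t)}{c(t)}=\mean{\rho\cdot g_t},
 \qquad\text{where}\qquad g_t=\frac{g}{1+tg}.
\]

We claim that $\hat g_t(j)\leq0$ for $j\neq0$ and $0<t\leq1$. Let $M$ be the maximum of $g$. The function $M-g$ takes values in $[0,M]$ and has nonnegative Fourier coefficients. Hence the uniformly convergent series
\[
 \frac{1}{1+tg}=\sum_{k\geq0}\frac{t^k(M-g)^k}{(1+tM)^{k+1}}
\]
has nonnegative Fourier coefficients. The claim follows since $t\,g_t=1-1/(1+tg)$.

Parseval's identity now gives $\mean{\rho\cdot g_t}=\sum_{j\in\Z}\hat\rho(j)\,\hat g_t(j)\geq\mean{g_t}$. Integrating over $t$ we conclude that
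\[
 \log\frac{c(1)}{c(0)}\geq\int_0^1\mean{\frac{g}{1+tg}}dt=\mean{\log(1+g)}=\mean{\gamma}=\log\beta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_gap}]
Let $X$, $\ell$ and $F$ be as in Proposition~\ref{proposition_cylinder}. We first show that $\tau(A+F)\geq\sqrt2\cdot\beta^{\ell}\cdot\tau(A)$. For $\ell=1$ this holds because $2+\pi>5>\sqrt2\cdot\beta$. By~(\ref{equation_coefficients}),
\[
 r_2=\frac{\hat g(0)^2-\hat g(1)^2}{\hat f(0)^2-\hat f(1)^2}=\frac{3(5\pi+8)}{8-\pi}>14.6>\sqrt2\cdot\beta^2,
\]
so for $\ell\geq2$ it follows from Propositions~\ref{proposition_cylinder} and~\ref{proposition_Toeplitz}.

Besides the $2\ell+1$ edges of $F$, the polyomino $A\cup X$ has some number $k\geq0$ of new edges from $X$ to row $1$. Thus $s(A)-s(A\cup X)=1+k$. By Corollary~\ref{corollary_double} each of these $k$ edges at least doubles the number of spanning trees, whence $\nu(A\cup X)\geq2^{1/2+k}\cdot\nu(A)\geq2^{(1+k)/2}\cdot\nu(A)$.
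\end{proof}

\section{The bounding rectangle}

Filling first the gaps and then the corners leads to the following comparison.

\begin{theorem}
Let $G$ be a grid graph with bounding rectangle $R$. Then
\[
 \nu(G)\leq2^{-(s(G)-s(R))/2}\cdot\nu(R).
\]
\label{theorem_bounding_rectangle}
\end{theorem}

\begin{proposition}
A polyomino that is not convex has a gap.
\label{proposition_gap_exists}
\end{proposition}
\begin{proof}
By symmetry assume that row $0$ of the polyomino $A$ is not an interval. In this proof a \emph{run} is a maximal horizontal interval of $\Z^2\setminus A$. Row $0$ contains a finite run $X_0$. Suppose that $A$ has no gap. Then every finite run has a neighbor outside $A$ in each of the two adjacent rows.

Starting from $X_0$ we can thus pass to a run in row $1$, from there, if that run is finite, to a run in row $2$, and so on. As $A$ is finite we eventually reach an infinite run, and we follow it to infinity. Do the same through the negative rows. Joining the two paths within $X_0$ gives a doubly infinite self-avoiding lattice path $W$ that is disjoint from $A$. It meets row $0$ in a single interval, contained in $X_0$, where it crosses from the negative rows to the positive rows. By the Jordan curve theorem $W$ separates the points of row $0$ on one side of this interval from those on the other side. Both sides contain a point of $A$, contradicting the connectedness of $A$.
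\end{proof}

\begin{proposition}
A convex polyomino $A$ with bounding rectangle $R$ satisfies $\nu(A)\leq\nu(R)$.
\label{proposition_convex}
\end{proposition}
\begin{proof}
Let $R=\{1,\ldots,n\}\times\{1,\ldots,m\}$, and let $S$ be the set of points $(i,j)\in R$ such that $A$ has no point $(i',j')$ with $i'\geq i$ and $j'\geq j$. Since $A$ meets every row and column of $R$, the set $S$ avoids the first row and the first column. Its complement $\lambda=R\setminus S$ is a Ferrers diagram containing $A$.

We claim that every neighbor in $R$ of a point $(i,j)\in S$ lies in $A\cup S$. The points $(i+1,j)$ and $(i,j+1)$ are in $S$ if they are in $R$. Suppose that $(i,j-1)\notin S$. Then $A$ contains a point $(i',j-1)$ with $i'\geq i$. As $A$ is connected, it also has an edge between columns $j-1$ and $j$, and this edge lies in a row $i''<i$ because $(i,j)\in S$. Convexity now gives $(i,j-1)\in A$. The point $(i-1,j)$ is treated symmetrically, and the claim follows.

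The claim shows that $A\cup S$ is a convex polyomino. It also shows that the edges added in passing from $A$ to $A\cup S$ are exactly those added in passing from $\lambda$ to $R$. By Proposition~\ref{proposition_ratio} and Theorems~\ref{theorem_Ferrers} and~\ref{theorem_weights},
\[
 \frac{\tau(A\cup S)}{\tau(A)}\geq\frac{\tau(R)}{\tau(\lambda)}\geq\prod_{(i,j)\in S}w(i,j)\geq\beta^{|S|}.
\]
Thus $\nu(A\cup S)\geq\nu(A)$, and $A\cup S$ contains the corner $(n,m)$. Repeat this at the other three corners. The result is a convex polyomino that contains all four corners of $R$, and so equals $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_bounding_rectangle}]
We enlarge $G$ to $R$ without ever decreasing the quantity $2^{s(G)/2}\cdot\nu(G)$. Begin by adding the missing lattice edges between vertices of $G$. Each of them lowers $s$ by one and, by Corollary~\ref{corollary_double}, at least doubles $\nu$. We now have a polyomino. As long as it has a gap, fill the gap and use Theorem~\ref{theorem_gap}. Every gap lies inside $R$, so this process stops, and by Proposition~\ref{proposition_gap_exists} it stops at a convex polyomino. This polyomino has semiperimeter $s(R)$, and Proposition~\ref{proposition_convex} completes the proof.
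\end{proof}

\section{The maximum number of spanning trees}

For a positive integer $N$ let $p=\lceil2\sqrt N\,\rceil$, which is the least integer $p\geq2$ with $|Q_p|\geq N$, and define
\[
 B(N)=\beta^N\cdot\nu(Q_p)=\frac{\tau(Q_p)}{\beta^{\lfloor p^2/4\rfloor-N}} .
\]

\begin{theorem}
Every grid graph $G$ with $N$ vertices and $2N-\lceil2\sqrt N\,\rceil-\delta$ edges satisfies
\[
 \tau(G)\leq2^{-\delta/2}\cdot B(N),
\]
and some grid graph with $N$ vertices has more than $B(N)/\sqrt2$ spanning trees. Consequently, among the subgraphs of $\Z^2$ with $N$ vertices, each one with the largest number of spanning trees has the largest number of edges, namely $2N-\lceil2\sqrt N\,\rceil$.
\label{theorem_main}
\end{theorem}
\begin{proof}
Let $R$ be the bounding rectangle of $G$. By~(\ref{equation_semiperimeter}) we have $p+\delta=s(G)\geq s(R)\geq p$. Since $\sqrt2/\beta<1/\sqrt2$, Proposition~\ref{proposition_rectangles} gives
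\[
 \nu(R)\leq\nu(Q_{s(R)})\leq2^{-(s(R)-p)/2}\cdot\nu(Q_p).
\]
Combining this with Theorem~\ref{theorem_bounding_rectangle} we obtain $\nu(G)\leq2^{-\delta/2}\cdot\nu(Q_p)$, which is the upper bound.

For $N=1$ the lower bound is clear, as $B(1)=1$. Let $N\geq2$, so that $p\geq3$ and $|Q_{p-1}|<N\leq|Q_p|$. Up to a symmetry of the lattice, $Q_p$ is obtained from $Q_{p-1}$ by adding one row. Let $A$ consist of $Q_{p-1}$ and the first $N-|Q_{p-1}|$ points of this row. By Propositions~\ref{proposition_partial_row} and~\ref{proposition_rectangles},
\[
 \nu(A)\geq\frac{\nu(Q_{p-1})}{\beta}>\frac{\nu(Q_p)}{\sqrt2},
\]
that is, $\tau(A)>B(N)/\sqrt2$.

Finally, a disconnected subgraph has no spanning trees, and a grid graph with $\delta\geq1$ has at most $B(N)/\sqrt2$. Neither can attain the maximum.
\end{proof}

The conjecture of Procaccia and Tucker-Foltz is the first case of the following corollary.

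\begin{corollary}
The $k\times k$ square has strictly more spanning trees than any other subgraph of $\Z^2$ with $k^2$ vertices, up to translation. The $k\times(k+1)$ rectangle has strictly more spanning trees than any other subgraph with $k(k+1)$ vertices, up to translation and rotation. In both cases a subgraph with $\delta$ fewer edges has at most $2^{-\delta/2}$ times as many spanning trees.
\label{corollary_square}
\end{corollary}
\begin{proof}
Here $N=|Q_p|$ with $p=2k$ or $p=2k+1$, so $B(N)=\tau(Q_p)$. The last statement is then the upper bound of Theorem~\ref{theorem_main}. If a grid graph $G$ with $N$ vertices has $\delta=0$, then its bounding rectangle has semiperimeter $p$ and at least $\lfloor p^2/4\rfloor$ points. This rectangle is therefore a copy of $Q_p$, and $G$ contains all of its vertices and edges.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{theorem_main} reduces the problem for general $N$ to the polyominoes of least perimeter. Which of these is best? It need not be a Ferrers diagram, as the example with seven vertices in the introduction shows. When $N=nm$ and $n+m=\lceil2\sqrt N\,\rceil$, does the $n\times m$ rectangle always attain the maximum?

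In Corollary~\ref{corollary_square} each missing edge costs a factor of at least $\sqrt2$. We have made no attempt to optimize this constant, and the proof of Proposition~\ref{proposition_cylinder} is wasteful in shorting an entire half-plane. What is the best constant?

Finally, does the cube of side $k$ have the most spanning trees among the subgraphs of $\Z^d$ with $k^d$ vertices, and does the regular hexagon play the same role in the triangular lattice? Proposition~\ref{proposition_ratio} holds for all graphs. However, Proposition~\ref{proposition_gap_exists} depends on planarity, and Theorem~\ref{theorem_weights} on the product formula for rectangles.

\end{document}
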